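\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathbf h}
\newcommand{\esep}{e_{\rm sep}}

\title{Gaussian Relay Networks with Bursty Traffic:\\ Synchronization and the Minimum Energy-Per-Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relay in a network with bursty traffic does not know when a message will arrive, and it wastes energy whenever it mistakes noise for a transmission. For the diamond network with two relays, Shomorony, Etkin, Parvaresh and Avestimehr showed that the minimum energy-per-bit is attained by codes in which each relay is synchronized or unused. They asked whether this persists in larger networks, and which relays should then be synchronized and in what order.

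We treat Gaussian networks with any number of relays and any topology. For $B$ bits arriving at one of $2^{\beta B}$ times, we show that the minimum energy-per-bit $e(\beta)$ is attained by codes in which, with probability tending to one, no relay transmits before it has located the arrival time. In tree networks, which include all diamond networks, the set of relays that transmit can be fixed in advance. In other networks we do not rule out that this set depends on the noise. We deduce that every network satisfies $\beta e_{\rm DF}\le e(\beta)\le(1+\beta)e_{\rm DF}$, where $e_{\rm DF}$ is the energy-per-bit of synchronous decode-and-forward. For the diamond network with $N$ relays, the lower bound improves to $(\beta+1/N)e_{\rm DF}$. All of these constants are best possible. We also give a network in which separating synchronization from communication is strictly suboptimal.
\end{abstract}

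\section{Introduction}

In a sensor network, a short message can appear at any moment of a long idle period. The receivers must distinguish it from the noise that they hear the rest of the time, and this can cost more energy than the bits themselves. Chandar, Tchamkerten and Tse \cite{CTT} determined the cost on a single link. Suppose that $B$ bits arrive at one of $2^{\beta B}$ equally likely times and must be delivered with subexponential delay. Then the minimum energy-per-bit of an AWGN channel is $1+\beta$ times its synchronous value.

Relays raise a new question, because they do not have to decode and so might not need to know the arrival time. Shomorony, Etkin, Parvaresh and Avestimehr \cite{SEPA} answered it for the diamond network with two relays: one may assume that each relay is either synchronized or silent. From this they derived a lower bound which shows that decode-and-forward, preceded by synchronization pulses, is within a factor $\min\{2,1+1/\beta\}$ of optimal. Their proof discards a weakly used relay by means of the known capacity of the network that remains, so it does not extend even to three relays. They suggested that a similar result should hold for general networks, and asked how to choose and order the relays to be synchronized \cite[Section 8]{SEPA}.

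We prove a synchronization theorem for every Gaussian relay network, including networks with cycles and direct links. The minimum energy-per-bit $e(\beta)$ is attained by codes in which, with probability tending to one, each relay either stays silent or knows the arrival time, up to a subexponential window, \emph{before} it first transmits. The proof needs no knowledge of any capacity. It rests on the observation that a relay must spend exponentially little energy in a typical idle window. We can therefore suppress everything that a relay sends below a tiny energy threshold, at a vanishing cost in total variation. A relay that crosses the threshold has detected the message.

This theorem determines the cost of asynchronism to first order. Let $e_{\rm DF}$ be the synchronous energy-per-bit of decode-and-forward with the best choice and order of relays. It is the smallest value among finitely many semidefinite programs. We show that every network satisfies
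\[
\beta\, e_{\rm DF}\le e(\beta)\le (1+\beta)\,e_{\rm DF}.
\]
Thus $e(\beta)/\beta\to e_{\rm DF}$, and the approximation factor $1+1/\beta$ does not depend on the size of the network. For the diamond network with $N$ relays we prove $e(\beta)\ge(\beta+1/N)e_{\rm DF}$, which is sharp for every $N$ and $\beta$. For $N=2$ this gives the factor $(1+\beta)/(\frac12+\beta)$ for all channel gains; in \cite{SEPA} that factor was obtained only when the two source--relay gains are equal.

One part of the question in \cite{SEPA} remains open. In their theorem the set of synchronized relays is fixed in advance. We prove this for all diamond networks and, more generally, for tree networks. For the remaining networks, our theorem allows the set to depend on the noise. The bound $e(\beta)\ge\beta e_{\rm DF}$ is not affected by this.

Section \ref{sec:related} discusses earlier work and Section \ref{sec:setup} sets up the model. Section \ref{sec:prelim} introduces wake-up codes and gives the upper bounds. Section \ref{sec:main} states the synchronization theorem and derives the lower bounds from it, and Section \ref{sec:impl} examines their consequences. The synchronization theorem is proved in Section \ref{sec:proof}. Section \ref{sec:concl} lists open problems.

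\section{Related Work}\label{sec:related}

The model with an exponentially large arrival window is due to Tchamkerten, Chandar and Wornell \cite{TCW1}, who also showed that training can be suboptimal in terms of rate \cite{TCW2}. The formulation in terms of cost per bit is from \cite{CTT}.

The closest work is \cite{SEPA}, and we use several of its ideas. These are the confinement of transmissions to disjoint time slots, the replacement of past observations by a fixed noise history, the use of a relay's own transmitted energy as a detector, and synchronization by pulses. Kolte, Niesen and Gupta \cite{KNG} studied diamond networks with a different kind of asynchronism, namely insertions and deletions caused by clock drift.

The synchronous diamond network was introduced by Schein and Gallager \cite{SG}, and its minimum energy-per-bit is unknown in general. Niesen and Diggavi \cite{ND} approximated its capacity for $N$ relays. Parvaresh and Etkin \cite{PE} gave low-SNR schemes and evaluated the cut-set bound on the energy-per-bit of the symmetric two-relay network. Decode-and-forward with energy accumulation leads to one linear program for each ordering of the nodes, as in the work of Mari\'c and Yates \cite{MY}; our semidefinite program is the coherent version of it. Jain, Kulkarni and Verd\'u \cite{JKV} showed that in noncoherent wideband networks such schemes are optimal up to a factor linear in the number of nodes.

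We use the relation between mutual information and mean-square error of Guo, Shamai and Verd\'u \cite{GSV}. Lemma \ref{lem:drift} is a standard change-of-measure estimate. Lemma \ref{lem:resample} is a weak form of Borell's reverse hypercontractivity \cite{Borell}, which Liu, van Handel and Verd\'u \cite{LHV} developed as a tool for strong converses. We include proofs of both lemmas.

\section{Problem Setup}\label{sec:setup}

A network consists of a source $S$, relays $1,\dots,N$ and a destination $D$. Let $X[t]=(X_S[t],X_1[t],\dots,X_N[t])^{\sf T}$ be the real symbols sent at time $t$. Each receiver $j\in\{1,\dots,N,D\}$ observes
\[
Y_j[t]=a_j^{\sf T}X[t]+Z_j[t],
\]
where $a_j=(a_{ji})_i$ is a fixed real vector with $a_{jj}=0$, and the $Z_j[t]$ are independent $\N(0,1)$ variables. Node $j$ \emph{hears} node $i$ if $a_{ji}\ne0$, and $a_{ji}^2$ is the \emph{gain} of this link. We assume that some directed path leads from $S$ to $D$. We put $\|a\|^2=\sum_{j,i}a_{ji}^2$ and $\gamma=2\ln 2$, write $[u:v]=\{u,\dots,v\}$, and take $\log$ to base $2$.

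In a \emph{tree network}, each relay hears exactly one node, its parent; the parent links form a tree rooted at $S$; and $D$ hears only leaves of this tree. A \emph{diamond network} is a tree network in which every relay has parent $S$. In a diamond network, the gains from $S$ to the relays are $g_1\ge\dots\ge g_N>0$, and the gains from the relays to $D$ are $h_1,\dots,h_N>0$. We put $H_k=h_1+\dots+h_k$.

The traffic model is that of \cite{CTT,SEPA}. Fix $\beta>0$. A message $m$, uniform on $[1:2^B]$, arrives at an independent time $\nu$, uniform on $[1:A]$, where $A=\lceil2^{\beta B}\rceil$. In an \emph{asynchronous code} with delay $d$, the source sends a function of $(m,\nu)$ during $[\nu:\nu+d]$ and is otherwise silent. The symbol $X_j[t]$ of relay $j$ is a function of $Y_j[1],\dots,Y_j[t-1]$. The destination stops at a stopping time $\tau$ of its observations and outputs $\hat m$. An error occurs if $\hat m\neq m$ or $\tau>\nu+d$. The total energy is $\E=\sum_{t=1}^{A+d}\|X[t]\|^2$.

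\begin{definition}
Energy-per-bit $e$ is achievable if there is a sequence of asynchronous codes with $B\to\infty$, vanishing error probability, $\log d=o(B)$ and $\liminf\Ex[\E]/B\le e$. The infimum of the achievable values is $e(\beta)$. Relay $j$ is \emph{synchronized} in such a sequence if $H(\nu\mid Y_j[1],\dots,Y_j[A+d])=o(B)$.
\end{definition}

A diagonal argument shows that $e(\beta)$ is itself achievable. All asymptotic notation refers to $B\to\infty$ along a sequence of codes, and we pass to subsequences freely. For a set $T$ of relays, $e_0(T)$ denotes the usual synchronous minimum energy-per-bit when only $S$ and the relays in $T$ may transmit.

A \emph{schedule} is a list $\pi=(\pi_1,\dots,\pi_r)$ of distinct receivers with $\pi_r=D$. Its cost $c(\pi)$ is the value of the following program, or $\infty$ if the program is infeasible:
\begin{equation}\label{eq:sdp}
\begin{aligned}
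\text{Minimize}\quad&\textstyle\sum_{l=1}^r\tr K_l\\
\text{subject to}\quad& K_l\succeq0\text{ is supported on the coordinates }S,\pi_1,\dots,\pi_{l-1},\\
& a_{\pi_l}^{\sf T}(K_1+\dots+K_l)\,a_{\pi_l}\ge1\qquad(l=1,\dots,r).
\end{aligned}
\end{equation}
In phase $l$, the nodes reached so far transmit with covariance $K_l$, until $\pi_l$ has accumulated one unit of energy. Let $c(T)$ be the least cost of a schedule whose set of relays is $T$, and let
\[
c^*=\min_Tc(T)<\infty,\qquad e_{\rm DF}=\gamma c^*.
\]
In a diamond network, the source needs energy $1/\min_{j\in T}g_j$ to reach all of $T$. By the Cauchy--Schwarz inequality, the relays then need $1/\sum_{j\in T}h_j$ to reach $D$. Hence
\[
c^*=\min_{1\le k\le N}c_k,\qquad\text{where }c_k=\frac1{g_k}+\frac1{H_k}.
\]

\section{Preliminary Results}\label{sec:prelim}

\subsection{Changing the Drift}

Consider a law of $(m,Y[1],\dots,Y[n])$ under which the vector $Y[t]$, given $m$ and the past, is $\N(u[t],I)$. We call $u[t]$, which is a function of $(m,Y[1],\dots,Y[t-1])$, the \emph{drift} of the law.

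\begin{lemma}\label{lem:drift}
Let $P$ and $P'$ give $m$ the same distribution, and let their drifts satisfy $\sum_t\|u[t]-u'[t]\|^2\le s$ on every path. Then their total variation distance is at most $\sqrt s/2$, and every event $W$ satisfies
\begin{equation}\label{eq:drift}
\sqrt{\ln\frac1{P(W)}}\ \ge\ \sqrt{\ln\frac1{P'(W)}}-\sqrt{\frac s2}.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $\KL(P\|P')\le s/2$, and Pinsker's inequality gives the first claim. Put $v=u-u'$ and $Z'=Y-u'$. Then $dP/dP'=\exp\sum_t(\langle v[t],Z'[t]\rangle-\frac12\|v[t]\|^2)$. For $q\ge1$, the same expression with $qv$ in place of $v$ has mean $1$ under $P'$. Hence $\Ex_{P'}[(dP/dP')^q]\le e^{q(q-1)s/2}$, and H\"older's inequality gives
\[
P(W)\le P'(W)^{1-1/q}e^{(q-1)s/2}.
\]
Let $b=\ln(1/P'(W))$. If $b\ge s/2$, the choice $q=\sqrt{2b/s}$ gives (\ref{eq:drift}). Otherwise (\ref{eq:drift}) is trivial.
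\end{proof}

\subsection{Wake-up Codes}

A \emph{block code} is a synchronous code that runs during $[1:n]$ and whose decoder may output ``no message''. Relay $j$ \emph{reacts} to $y\in\R^n$ if it sends some nonzero symbol when it receives $y$. The destination reacts to $y$ if it outputs a message. Let $W_j$ be the set of sequences to which receiver $j$ reacts. We write $Q$ for the standard Gaussian law in any dimension, and we call $\varphi=\max_jQ(W_j)$ the \emph{false-alarm level}.

\begin{definition}\label{def:wake}
A sequence of block codes is a sequence of \emph{wake-up codes with energy-per-bit $e$} if
\begin{enumerate}
\item the error probability vanishes, $\log n=o(B)$, and $\limsup\Ex[\E]/B\le e$;
\item $\varphi\le2^{-\beta B+o(B)}$;
\item each relay spends energy $O(B^3)$, uniformly over its received sequences.
\end{enumerate}
\end{definition}

The third condition costs nothing.

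\begin{lemma}\label{lem:cap}
Suppose that a sequence of block codes has $\Ex[\E]=O(B)$. There is a level $\Lambda\in[B^2,B^3]$ with the following property. If each relay falls silent as soon as its next symbol would take its energy above $\Lambda$, then the error probability grows by $o(1)$ and the expected energy grows by $o(B)$.
\end{lemma}

\begin{proof}
We have $\int_{B^2}^{B^3}\Pr(\E>\Lambda)\,d\Lambda\le\Ex[\E]$ and $\int_{B^2}^{B^3}d\Lambda/\Lambda=\ln B$. So some $\Lambda$ satisfies $\Lambda\Pr(\E>\Lambda)\le\Ex[\E]/\ln B=o(B)$. With the same message and noise, the two codes run identically unless $\E>\Lambda$. In that case the new relays spend at most $N\Lambda$ in total.
\end{proof}

\begin{lemma}\label{lem:slots}
Wake-up codes with energy-per-bit $e$ yield asynchronous codes that achieve $e$ and have the following form. Time is divided into slots of length $\lambda=2^{o(B)}$, and the source uses the block code in the slot after the one that contains $\nu$. With probability tending to one, no receiver reacts in any other slot.
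\end{lemma}

\begin{proof}
Take $\lambda=n\lceil B^4(1+A\varphi)\rceil$, $d=2\lambda$, and $J=\lceil A/\lambda\rceil+1$ slots. Each receiver runs the block code afresh on the first $n$ steps of each slot, and $D$ stops when it first reacts.

Consider a slot in which the source is silent. If the noise sequence of every receiver $j$ lies outside $W_j$, then by induction on time no relay transmits, and $D$ does not react. So the probability of a reaction in any such slot is at most
\[
(N+1)J\varphi\le(N+1)(B^{-4}+2\varphi)=O(B^{-4}).
\]
By condition 3, the expected energy spent in these slots is $O(B^3J\varphi)=o(1)$. The remaining slot has the error probability and the energy of the block code.
\end{proof}

\subsection{Separation-based Schemes}

A separation-based scheme first wakes up $D$ and a set $T$ of relays with pulses, and then runs a synchronous code on $T$. The next lemma is proved in Appendix \ref{app:sep}.

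\begin{lemma}\label{lem:sep}
For every set $T$ of relays, $e_0(T)\le\gamma c(T)$, and $\beta\gamma c(T)+e_0(T)$ is achievable whenever it is finite. Consequently
\[
e(\beta)\ \le\ \esep(\beta):=\min_T\{\beta\gamma c(T)+e_0(T)\}\ \le\ (1+\beta)\,e_{\rm DF}.
\]
\end{lemma}

\section{Main Results}\label{sec:main}

Our first result is a converse to Lemma \ref{lem:slots}. Its proof is given in Section \ref{sec:proof}.

\begin{theorem}\label{thm:sync}
Let $\beta>0$.
\begin{enumerate}[(a)]
\item In every network, there are wake-up codes with energy-per-bit $e(\beta)$.
\item In a tree network, they can be chosen so that, for a fixed set $T$, the relays outside $T$ never transmit and each relay in $T$ transmits with probability tending to one.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:sync}
In every network, $e(\beta)$ is achieved by asynchronous codes with the following property, for some $\lambda=2^{o(B)}$. With probability tending to one, every relay $j$ either never transmits, or first transmits at a time $\tau_j$ such that $\nu\in[\tau_j-2\lambda:\tau_j-1]$. Moreover,
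\begin{equation}\label{eq:entropy}
H(\nu\mid Y_j[1],\dots,Y_j[A+d])\le\beta B\,\Pr(\text{relay $j$ never transmits})+o(B).
\end{equation}
In a tree network, and in particular in a diamond network with any number of relays, $e(\beta)$ is achieved by codes in which each relay is either synchronized or always silent.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:sync}(a) and Lemma \ref{lem:slots}. For (\ref{eq:entropy}), condition on which of three cases occurs: the relay never transmits, its window contains $\nu$, or its window misses $\nu$. This conditioning costs at most $\log3$ bits. The remaining entropy is at most $\log(2\lambda)$ in the second case and $\log A$ in the other two, and the third case has probability $o(1)$. The last claim follows from (\ref{eq:entropy}) and Theorem \ref{thm:sync}(b).
\end{proof}

Corollary \ref{cor:sync} extends \cite[Theorem 4 and Corollary 1]{SEPA}. We now use Theorem \ref{thm:sync} to bound $e(\beta)$ from below. The key point is that almost every run of a wake-up code contains a feasible solution of (\ref{eq:sdp}).

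\begin{lemma}\label{lem:path}
Consider a sequence of wake-up codes and fix $\delta\in(0,1)$. Let $\pi$ be the random schedule that lists the relays that transmit, in the order of their first transmissions, followed by $D$. With probability tending to one,
\[
\E\ge(1-\delta)\gamma\beta B\,c(\pi).
\]
\end{lemma}

\begin{proof}
Put $s=(1-\delta)\gamma\beta B$ and $u_j[t]=a_j^{\sf T}X[t]$. For a relay that reacts, let $\tau_j$ be the time of its first nonzero symbol. Let $\tau_D=n+1$. For each receiver $j$, define the event
\[
F_j=\Big\{j\text{ reacts and }\sum_{t<\tau_j}u_j[t]^2\le s\Big\}.
\]
Let $P$ be the true law of the message and all received signals. Let $P'$ be obtained by subtracting
\[
v[t]=u_j[t]\,\one\Big\{\sum_{t'\le t}u_j[t']^2\le s\Big\}
\]
from the drift at receiver $j$. Then $\sum_tv[t]^2\le s$ on every path.

On $F_j$, the drift of $P'$ at $j$ is zero before time $\tau_j$. The reaction of $j$ is determined by its observations before $\tau_j$. So on $F_j$ the sequence $Y_j-(u_j-v)$, which has law $Q$ under $P'$, belongs to $W_j$. Hence $P'(F_j)\le\varphi$, and Lemma \ref{lem:drift} gives
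\[
\sqrt{\ln(1/P(F_j))}\ge\sqrt{\beta B\ln2}\,\big(1-o(1)-\sqrt{1-\delta}\big)\to\infty.
\]
Thus, with probability tending to one, $D$ reacts and no $F_j$ occurs. On this event, put $\tau_{\pi_0}=1$ and
\[
K_l=\frac1s\sum_{\tau_{\pi_{l-1}}\le t<\tau_{\pi_l}}X[t]X[t]^{\sf T}.
\]
Only $S,\pi_1,\dots,\pi_{l-1}$ transmit before time $\tau_{\pi_l}$, so $K_l$ has the required support. Also, $a_{\pi_l}^{\sf T}(K_1+\dots+K_l)a_{\pi_l}>1$, because $F_{\pi_l}$ fails. Therefore $\E/s=\sum_l\tr K_l\ge c(\pi)$.
\end{proof}

\begin{theorem}\label{thm:general}
For every network and every $\beta>0$,
\[
\beta\,e_{\rm DF}\le e(\beta)\le(1+\beta)\,e_{\rm DF}.
\]
\end{theorem}

\begin{proof}
The upper bound is in Lemma \ref{lem:sep}. For the lower bound, apply Lemma \ref{lem:path} to the codes of Theorem \ref{thm:sync}(a). Since $c(\pi)\ge c^*$, taking expectations gives $e(\beta)\ge(1-\delta)\gamma\beta c^*$ for every $\delta>0$.
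\end{proof}

In a diamond network, the cost of the message can be added to the cost of synchronization. For $V\subseteq[1:N]$ write $G_V=\sum_{j\in V}g_j$. Let $L_k$ be the value of the program
\begin{equation}\label{eq:cut}
\begin{aligned}
\text{Minimize}\quad& x+\tr K\qquad\text{over }x\ge0\text{ and }k\times k\text{ matrices }K\succeq0\\
\text{subject to}\quad& G_Vx+v^{\sf T}Kv\ge1\\
&\text{for all }V\subseteq[1:k]\text{ and all }v\in\R^k\text{ with }v_j=\sqrt{h_j}\text{ for }j\notin V.
\end{aligned}
\end{equation}
This is the low-SNR cut-set bound for relays $1,\dots,k$, with the correlations between the relays taken into account.

\begin{theorem}\label{thm:diamond}
For the diamond network with $N$ relays and every $\beta>0$,
\[
e(\beta)\ \ge\ \gamma\min_{1\le k\le N}\{\beta c_k+L_k\}\ \ge\ \Big(\beta+\frac1N\Big)e_{\rm DF}.
\]
\end{theorem}

\begin{proof}
In this proof, information is measured in nats. Let $U$ be a random vector with finite second moment, and let $Z\sim Q$ be independent of it. By \cite{GSV},
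\begin{equation}\label{eq:immse}
I(U;\sqrt s\,U+Z)=\frac12\int_0^s\Ex\big\|U-\Ex[U\mid\sqrt r\,U+Z]\big\|^2dr,
\end{equation}
and the integrand is nonincreasing in $r$. We also use the elementary identity
\begin{equation}\label{eq:kl}
\KL(P_{U+Z}\|Q)=\tfrac12\Ex\|U\|^2-I(U;U+Z).
\end{equation}

Take the codes of Theorem \ref{thm:sync}(b). The set $T$ is nonempty, since otherwise $D$ would hear only noise. Let $k=\max T$. Both relay $k$ and $D$ react with probability tending to one. By data processing, for $j\in\{k,D\}$,
\begin{equation}\label{eq:b}
\KL(P_{Y_j}\|Q)\ge\Pr(Y_j\in W_j)\ln\frac1\varphi-\ln2\ge b,\qquad\text{where }2b=(\beta-o(1))\gamma B.
\end{equation}

\emph{First hop.} Let $X_S\in\R^n$ be the source's codeword. Put $I(s)=I(X_S;\sqrt sX_S+Z)$ and $x=2I(g_k)/g_k$. By (\ref{eq:kl}) and (\ref{eq:b}),
\begin{equation}\label{eq:source}
\Ex\|X_S\|^2\ge 2b/g_k+x.
\end{equation}
For nonempty $V\subseteq[1:k]$, the observations $Y_V=(Y_j)_{j\in V}$ are equivalent to one observation with gain $G_V\ge g_k$. The function $I$ is concave by (\ref{eq:immse}), and $I(0)=0$. Hence
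\begin{equation}\label{eq:first}
I(m;Y_V)=I(G_V)\le G_Vx/2.
\end{equation}
This also holds for $V=\emptyset$.

\emph{Second hop.} Let $X_j\in\R^n$ be the signal of relay $j$, which is a function of $Y_j$. Put $\hh=(\sqrt{h_1},\dots,\sqrt{h_k})^{\sf T}$ and $w=\sum_{j\le k}\sqrt{h_j}X_j$, so that $Y_D=w+Z_D$. For $r\in[0,1]$, define
\[
\bar X_j(r)=\Ex[X_j\mid\sqrt r\,w+Z_D],\qquad \tilde X_j(r)=X_j-\bar X_j(r).
\]
Define positive semidefinite $k\times k$ matrices by
\[
\bar K_{ij}=\int_0^1\Ex\langle\bar X_i(r),\bar X_j(r)\rangle\,dr,\qquad K_{ij}=\int_0^1\Ex\langle\tilde X_i(r),\tilde X_j(r)\rangle\,dr.
\]
By orthogonality, $\Ex\langle X_i,X_j\rangle=\bar K_{ij}+K_{ij}$. By (\ref{eq:immse}), $I(w;Y_D)=\frac12\hh^{\sf T}K\hh$. Then (\ref{eq:kl}) and (\ref{eq:b}) give $\hh^{\sf T}\bar K\hh\ge2b$. Since $\hh^{\sf T}\bar K\hh\le H_k\tr\bar K$, we obtain
\begin{equation}\label{eq:relays}
\sum_{j\le k}\Ex\|X_j\|^2\ge2b/H_k+\tr K.
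\end{equation}

\emph{The cuts.} Let $V$ and $v$ be as in (\ref{eq:cut}). The vector
\[
w-\sum_{j\le k}v_j\tilde X_j(r)=\sum_{j\le k}\sqrt{h_j}\,\bar X_j(r)+\sum_{j\in V}(\sqrt{h_j}-v_j)\tilde X_j(r)
\]
is a function of $(\sqrt r\,w+Z_D,Y_V)$, so it is an estimate of $w$ from these observations. Applying (\ref{eq:immse}) conditionally on $Y_V$ therefore gives $I(w;Y_D\mid Y_V)\le\frac12v^{\sf T}Kv$. Together with Fano's inequality and (\ref{eq:first}), this yields
\[
(1-o(1))B\ln2\le I(m;Y_D)\le I(m;Y_V)+I(w;Y_D\mid Y_V)\le\tfrac12\big(G_Vx+v^{\sf T}Kv\big).
\]
The $o(1)$ term does not depend on $V$ or $v$. Hence $x+\tr K\ge(1-o(1))\gamma BL_k$. Adding (\ref{eq:source}) and (\ref{eq:relays}) gives $e(\beta)\ge\gamma(\beta c_k+L_k)$.

For the second inequality, it suffices to show that
\begin{equation}\label{eq:Lk}
L_k\ge c^*/k.
\end{equation}
Let $(x,K)$ be feasible in (\ref{eq:cut}). The constraint with $V=[1:k]$ and $v=0$ gives $g_1x\ge1/k$. Let $i\le k$ be the largest index with $g_ix\ge1/k$. Take $V=[i+1:k]$ and $v_j=0$ for $j\in V$. Then $G_Vx\le(k-i)/k$ and $v^{\sf T}Kv\le H_i\tr K$, so $H_i\tr K\ge i/k\ge1/k$. Thus $x+\tr K\ge c_i/k\ge c^*/k$.
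\end{proof}

\section{Implications of the Main Results}\label{sec:impl}

\paragraph{The constants are optimal.}
The upper bound of Theorem \ref{thm:general} is attained by a diamond network with one relay, by Theorem \ref{thm:diamond}. For the lower bounds, take a diamond network with $g_j=1$ and $h_j=h$ for all $j$. Let the source use power $p$, and let the relays amplify their observations by $h^{-1/4}$. This synchronous scheme gives
\[
e_0([1:N])\le\frac{p+N(1+p)h^{-1/2}}{\frac12\log\big(1+N^2p/(N+h^{-1/2})\big)}.
\]
The right side tends to $\gamma/N$ when we let $h\to\infty$ and then $p\to0$. Also $c^*=c_N\to1$. By Lemma \ref{lem:sep} and Theorem \ref{thm:diamond}, $e(\beta)/e_{\rm DF}\to\beta+1/N$ as $h\to\infty$. Taking $N$ large shows that the constant $\beta$ in Theorem \ref{thm:general} is optimal as well.

\begin{cor}
Fix $\beta>0$. The supremum of the ratio between the energy-per-bit $(1+\beta)e_{\rm DF}$ of asynchronous decode-and-forward and the minimum $e(\beta)$ is
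\[
\frac{1+\beta}{\beta+1/N}\ \text{ over diamond networks with $N$ relays},\qquad 1+\frac1\beta\ \text{ over all networks}.
\]
\end{cor}

\paragraph{Which relays to synchronize, and in what order.}
A schedule that minimizes (\ref{eq:sdp}) achieves $e(\beta)$ to within the additive constant $e_{\rm DF}$, for every $\beta$. Conversely, optimal codes must mostly follow such a schedule when $\beta$ is large. Suppose that every non-minimizing schedule costs at least $(1+\Delta)c^*$. By Lemma \ref{lem:path} and the upper bound in Theorem \ref{thm:general}, the codes of Theorem \ref{thm:sync} follow a non-minimizing schedule with probability at most $1/(\beta\Delta)+o(1)$.

For diamond networks, Theorem \ref{thm:diamond} is exact in two regimes.

\begin{cor}\label{cor:exact}
Consider a diamond network with $N\ge2$ relays.
\begin{enumerate}[(i)]
\item If $c_k\ge\big(1+\frac{k-1}{k\beta}\big)c_1$ for all $k$, then $e(\beta)=(1+\beta)\gamma c_1$.
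\item If $g_Nh_N\ge H_N(H_N-h_N)$, then $e(\beta)=(1+\beta)\gamma c_N$ for every $\beta>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{thm:diamond}, Lemma \ref{lem:sep} and (\ref{eq:Lk}), since $c^*=c_1$.

For (ii), note that $c_k\ge L_k\ge L_N$. The first inequality holds because $x=1/g_k$, $K=\hh\hh^{\sf T}/H_k^2$ is feasible in (\ref{eq:cut}). The second follows by padding $K$ with zeros. So it suffices to prove $L_N\ge c_N$. Take $k=N$, $V=\{N\}$ and $v_N=(h_N-H_N)/\sqrt{h_N}$. Then $v\perp\hh$ and $\|v\|^2=H_N(H_N-h_N)/h_N\le g_N$. Using also the constraint for $V=\emptyset$, every feasible $(x,K)$ satisfies
\[
\tr K\ge\frac{\hh^{\sf T}K\hh}{H_N}+\frac{v^{\sf T}Kv}{\|v\|^2}\ge\frac1{H_N}+\frac{1-g_Nx}{g_N}=c_N-x.\qedhere
\]
\end{proof}

The synchronous bound $L_N\ge c_N$ used in (ii) appears in \cite{PE} for two symmetric relays.

For $N=2$, Theorem \ref{thm:diamond} is never weaker than \cite[Theorem 5]{SEPA}. Indeed, $L_1=c_1$. Moreover, if $(x,K)$ is feasible for $L_2$, then $x_s=\beta/g_2+x$ and $x_{r_j}=\beta h_j/H_2^2+K_{jj}$ are feasible for the primal linear program used there, with objective value $\beta c_2+x+\tr K$ after normalizing by $\gamma$. The improvement can be strict. If $g_1=g_2=g$, $h_1=h_2=h$, $g\ge2h$ and $\beta\ge1$, the earlier bound is $\gamma/(2g)$ below the exact value in Corollary \ref{cor:exact}(ii).

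\paragraph{How good is separation?}
Lemma \ref{lem:sep} and Theorem \ref{thm:general} give $\esep(\beta)\le e(\beta)+e_{\rm DF}$ in every network. In tree networks there is also a multiplicative bound below $2$, which holds for every number of relays.

\begin{cor}\label{cor:sep}
In a tree network, $\displaystyle\esep(\beta)\le\frac{2+\beta}{1+\beta}\,e(\beta)$.
\end{cor}

\begin{proof}
Let $T$ be as in Theorem \ref{thm:sync}(b). Lemma \ref{lem:path} gives $\beta\gamma c(T)\le e(\beta)$. Now use the code of Lemma \ref{lem:slots} synchronously, and let the source choose the slot. The destination recovers both the slot and the message with vanishing error probability, so the code carries $(1+\beta)B-o(B)$ bits. Hence $(1+\beta)e_0(T)\le e(\beta)$. Add the two bounds.
\end{proof}

Separation is not always optimal. Consider a network with two relays and four links, whose gains are
\[
S\to D:\ 1,\qquad S\to1:\ 1+\beta,\qquad 1\to2:\ \frac{1+\beta}\beta,\qquad 2\to D:\ G.
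\]
Here $c^*=1$. The direct link costs $1$, and any schedule that uses relay $2$ pays at least $\frac1{1+\beta}+\frac\beta{1+\beta}=1$ to reach it.

Suppose that in a synchronous code the source spends $\gamma x$ per bit and relay $1$ spends $\gamma y$ per bit. The cut-set bound \cite{CT}, applied to the cuts $\{S\}$ and $\{S,1\}$, gives $(2+\beta)x\ge1$ and $x+\frac{1+\beta}\beta y\ge1$. Hence $x+y\ge\frac{1+\beta}{2+\beta}$, and
\begin{equation}\label{eq:exsep}
\esep(\beta)\ge\gamma\Big(\beta+\frac{1+\beta}{2+\beta}\Big).
\end{equation}

A joint scheme does better. Fix $\delta>0$. The source uses a reliable code for the direct link whose codewords all have energy $(1+\delta)\gamma B$. Relay $1$ reacts if the projection of its observation on the direction of some codeword exceeds $\sqrt{(1+\beta)\gamma B}$. It does so with probability tending to one, and its false-alarm probability is at most $2^B2^{-(1+\beta)B}=2^{-\beta B}$. Relay $1$ then wakes relay $2$, and relay $2$ wakes $D$. Each uses one pulse with received energy $(1+\delta)\gamma\beta B$ and detection threshold $\sqrt{\gamma\beta B}$. Once woken, $D$ decodes the signal that it has already received from $S$. These are wake-up codes, so letting $\delta\to0$ gives
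\begin{equation}\label{eq:exjoint}
e(\beta)\le\gamma\Big(1+\frac{\beta^2}{1+\beta}+\frac\beta G\Big)=\gamma\Big(\beta+\frac1{1+\beta}+\frac\beta G\Big).
\end{equation}
For $\beta\ge1$ and large $G$, (\ref{eq:exjoint}) is strictly below (\ref{eq:exsep}). If we let $G\to\infty$ and then $\beta\to\infty$, the difference tends to $\gamma=e_{\rm DF}$, the largest value that Theorem \ref{thm:general} allows. The example also shows that the bound $(\beta+1/N)e_{\rm DF}$ does not extend to all networks with $N$ relays.

\section{Proof of Theorem \ref{thm:sync}}\label{sec:proof}

\subsection{Arbitrary Networks}

Start with asynchronous codes that have error probability $\epsilon\to0$ and $\limsup\Ex[\E]/B\le e(\beta)$. Put $n=d+1$. The \emph{idle run} of a code is the run in which the source is always silent.

\paragraph{Step 1: extracting one window.}
Let $t\in[1:A]$, and let $z$ be a value of the noise at all receivers before time $t$. If $\nu\ge t$, then $z$ determines everything received before time $t$. Define a block code $\C(t,z)$ of length $n$ as follows. The source sends its signal for $\nu=t$. Each receiver applies its rules for the times $[t:t+d]$, with its past fixed by $z$. The destination outputs ``no message'' unless it stops within this window.

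Let $\epsilon(t,z)$ and $E(t,z)$ be the error probability and the expected energy of $\C(t,z)$. Let $E_0(t,z)$ be the expected energy of its idle run, and let $p_0(t,z)$ be the probability that $D$ reacts in its idle run. Choose $t$ uniformly and draw $z$ from the noise distribution. We bound the averages of these four quantities.

The original destination stops before $\nu$ with the correct message with probability at most $2^{-B}$. Hence
\[
\Ex\,\epsilon(t,z)\le\epsilon+2^{-B},\qquad\Ex\,E(t,z)\le\Ex[\E].
\]
In the idle run of the original code, the destination stops at most once, and each time belongs to at most $n$ windows. Hence
\[
\Ex\,p_0(t,z)\le n/A.
\]
Finally, put $t_0=A-d-\lceil A/B\rceil$. The event $\nu>t_0+d$ has probability at least $1/B$, and on this event the network is idle throughout $[1:t_0+d]$. So the idle run spends expected energy at most $B\,\Ex[\E]$ in this interval, and
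\[
\Ex\big[E_0(t,z)\one\{t\le t_0\}\big]\le nB\,\Ex[\E]/A.
\]

Since $\Pr(t>t_0)\to0$, Markov's inequality shows that the bounds
\begin{equation}\label{eq:window}
\epsilon(t,z)\le\sqrt{\epsilon+2^{-B}},\qquad p_0(t,z)\le\frac{nB}A,\qquad E_0(t,z)\le\frac{nB^2\,\Ex[\E]}A
\end{equation}
hold together with probability $1-o(1)$. Among the pairs $(t,z)$ that satisfy (\ref{eq:window}), there is therefore one with $E(t,z)\le(1+o(1))\Ex[\E]$. Fix this pair and call the block code $\C$. Its parameters $p_0$ and $E_0$ are both at most $2^{-\beta B+o(B)}$.

\paragraph{Step 2: suppressing weak transmissions.}
Let $\xi_j[t]$ be the symbol that relay $j$ would send at time $t$ under $\C$, viewed as a function of its own past observations. Put $\Xi_j[t]=\sum_{t'\le t}\xi_j[t']^2$. Let $\Lambda$ be the level given by Lemma \ref{lem:cap}, and put $\theta=B^{-8}$. We define two codes with the same encoder and decoder as $\C$:
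\[
\C_1:\ X_j[t]=\xi_j[t]\,\one\{\Xi_j[t]\le\Lambda\},\qquad\C_2:\ X_j[t]=\xi_j[t]\,\one\{\theta<\Xi_j[t]\le\Lambda\}.
\]
By Lemma \ref{lem:cap}, $\C_1$ has vanishing error probability and energy-per-bit at most $e(\beta)$.

On any fixed received sequence, the two rules for relay $j$ differ by symbols of total energy at most $\theta$. So on every path, the drifts of $\C_1$ and $\C_2$ differ by total squared norm at most $\|a\|^2N\theta$. By Lemma \ref{lem:drift}, the two laws of the message and the received signals are at total variation distance $O(B^{-4})$.

The error event is the same set of paths for both codes. On each path, the relays of $\C_2$ spend no more energy than those of $\C_1$, which spend at most $NB^3$. So passing from $\C_1$ to $\C_2$ increases the error probability and the expected energy by $o(1)$. Thus $\C_2$ satisfies conditions 1 and 3 of Definition \ref{def:wake}.

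\paragraph{Step 3: the false-alarm level.}
Let $P_0$ be the law of the received signals in the idle run of $\C$. Let $\sigma$ be the first time $t$ at which $\Xi_j[t]>\theta$ for some relay $j$, with $\sigma=n+1$ if there is no such time. The event $\{\sigma=t\}$ depends only on the observations before time $t$. Define
\[
W=\{\sigma\le n\}\cup\{Y_D\in W_D\}.
\]
Markov's inequality gives $P_0(W)\le E_0/\theta+p_0\le2^{-\beta B+o(B)}$.

Let $\tilde P$ have the same drift as $P_0$ at times $t<\sigma$, and zero drift at times $t\ge\sigma$. The event $W$ is determined by the observations before time $\sigma$, so $\tilde P(W)=P_0(W)$. The drift of $\tilde P$ has total squared norm at most $\|a\|^2N\theta$. Applying (\ref{eq:drift}) to the pure-noise law $Q$ and to $\tilde P$ gives $Q(W)\le2^{-\beta B+o(B)}$.

If any receiver of $\C_2$ reacts to its observations, then $W$ occurs. Hence $\C_2$ has false-alarm level at most $Q(W)$. This proves part (a). \qed

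\subsection{Tree Networks}

To fix the set of relays that transmit, we will make each relay resample a small part of its noise until it obtains a suitable observation. The following lemma, proved in Appendix \ref{app:resample}, shows that the number of attempts does not depend on the block length.

\begin{lemma}\label{lem:resample}
For $q,\delta\in(0,1)$ there is a sequence $\eta_R\to0$ with the following property. Let $n\ge1$, let $\Gamma\subseteq\R^n$ satisfy $Q(\Gamma)\ge q$, and let $Z,Z^{(1)},\dots,Z^{(R)}$ be independent with law $Q$. Then, with probability at least $1-\eta_R$, one of the vectors $\sqrt{1-\delta}\,Z+\sqrt\delta\,Z^{(r)}$ lies in $\Gamma$.
\end{lemma}

Take the wake-up codes of part (a), with energy-per-bit $e=e(\beta)$, error probability $\epsilon$ and false-alarm level $\varphi$. Fix $\delta\in(0,1)$. Write $Y_S=m$, and let $x_i(Y_i)\in\R^n$ be the whole signal sent by node $i$. If $j$ is a child of $i$, then $Y_j=a_{ji}x_i(Y_i)+Z_j$.

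\paragraph{Step 1: choosing an energy profile.}
The \emph{type} of a vector $x$ is the integer $\lceil\|x\|^2/(\delta B)\rceil$, which is zero exactly when $x=0$. The \emph{profile} of a run lists the types of the $N+1$ transmitted signals.

By Markov's inequality, $\E\le(e+\delta)B$ with probability at least $\delta/(e+\delta)-o(1)$. On this event, the profile takes a number of values that is bounded independently of $B$. Hence, along a subsequence, one fixed profile $\omega=(\omega_i)$ has probability at least some constant $p>0$ and satisfies
\begin{equation}\label{eq:profile}
\sum_i\omega_i\,\delta B\le\big(e+(N+2)\delta\big)B.
\end{equation}
Let $T$ be the set of relays $j$ with $\omega_j>0$.

\paragraph{Step 2: good observations.}
Put $q=p/(2N)$. We define sets $\Gamma_i$ recursively, from the leaves to the root. The set $\Gamma_i$ consists of all $y$ such that $x_i(y)$ has type $\omega_i$ and
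\[
\Pr\big(a_{ji}x_i(y)+Z_j\in\Gamma_j\big)\ge q\quad\text{for every child $j$ of $i$}.
\]

Suppose that a run has profile $\omega$ but $m\notin\Gamma_S$. Choose a deepest node $i$ with $Y_i\notin\Gamma_i$. Its signal has the correct type, so it has a child $j$ for which $\Pr(Y_j\in\Gamma_j\mid Y_i)<q$. But $Y_j\in\Gamma_j$, by the choice of $i$. For each $j$, these two facts hold together with probability at most $q$. Therefore
\[
\Pr(m\in\Gamma_S)\ge p-Nq=p/2.
\]
We keep $2^{B'}$ messages from $\Gamma_S$, where $B'=B-\lceil\log(2/p)\rceil$.

\paragraph{Step 3: the new code.}
Choose integers $R\to\infty$ so slowly that $R\le B$ and $R^N\epsilon\to0$.

All nodes are silent at time $1$. Each receiver uses its first sample, which is pure noise, to generate independent standard Gaussian vectors $Z_j^{(1)},\dots,Z_j^{(R)}$. The nodes that have children then transmit in successive blocks of length $n$, in order of depth. All the leaves transmit together in a final block. The total length is at most $(N+1)n+1$.

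The source sends $(1-\delta)^{-1/2}x_S(m)$. Let $Y'_j$ be the block that relay $j$ receives from its parent. The relay forms the $R$ candidates
\[
\sqrt{1-\delta}\,Y'_j+\sqrt\delta\,Z_j^{(r)},\qquad r=1,\dots,R.
\]
If some candidate lies in $\Gamma_j$, the relay \emph{succeeds}. It calls the first such candidate $\hat Y_j$ and sends $(1-\delta)^{-1/2}x_j(\hat Y_j)$. Otherwise it stays silent. The destination forms a single candidate $\hat Y_D$ from the final block and applies the old decoder. It outputs ``no message'' if the result is not one of the messages that were kept.

\paragraph{Step 4: analysis.}
Put $\hat Y_S=m$. Suppose that the parent $i$ of relay $j$ has $\hat Y_i\in\Gamma_i$. Then the candidates of $j$ are
\[
a_{ji}x_i(\hat Y_i)+\sqrt{1-\delta}\,Z_j+\sqrt\delta\,Z_j^{(r)}.
\]
By Lemma \ref{lem:resample}, applied to a translate of $\Gamma_j$, the relay succeeds with conditional probability at least $1-\eta_R$. So all relays succeed with probability at least $1-N\eta_R\to1$. In particular, each relay in $T$ transmits with probability tending to one. A relay outside $T$ never transmits, because its signal has type zero.

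Each candidate of $j$ has conditional law $\N(a_{ji}x_i(\hat Y_i),I)$, as in the old code. Hence the conditional law of $\hat Y_j$, restricted to success, is at most $R$ times this law. Different receivers use independent noise. When all relays succeed, $\hat Y_D$ has exactly its old conditional law, because $D$ hears only leaves. So the joint law of $(m,\hat Y_1,\dots,\hat Y_N,\hat Y_D)$, restricted to the event that all relays succeed, is at most $2^{B-B'}R^N$ times the old joint law. The new error probability is therefore at most
\[
N\eta_R+2^{B-B'}R^N\epsilon\to0.
\]

If a receiver hears pure noise, each of its candidates has law $Q$. For $j\in T$ we have $\Gamma_j\subseteq W_j$. So the new false-alarm level is at most $R\varphi\le2^{-\beta B'+o(B')}$. By (\ref{eq:profile}), the total energy is at most $(e+(N+2)\delta)B/(1-\delta)$ on every path.

We have obtained wake-up codes with a fixed set $T$ and with energy-per-bit $(e+(N+2)\delta)/(1-\delta)$. Some set $T$ occurs for a sequence of values $\delta\to0$. A diagonal choice of codes along this sequence proves part (b). \qed

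\section{Concluding Remarks}\label{sec:concl}

In every Gaussian relay network, optimal codes can be chosen so that a relay transmits only after it has located the message. As a result, the cost of high asynchronism is governed by the decode-and-forward program (\ref{eq:sdp}), even when decode-and-forward is far from optimal for synchronous traffic.

We have not proved Theorem \ref{thm:sync}(b) beyond tree networks. When a relay hears several nodes, whether it reacts can depend jointly on noise that no single node observes, and local resampling no longer controls this event. Raising the probability of such an event from a constant to one resembles the strong converse problem for general networks \cite{KK}.

The exact value of $e(\beta)$ also remains unknown in general. For a diamond network, the arguments of Lemma \ref{lem:sep} and Corollary \ref{cor:sep} give $(1+\beta)e_0([1:N])\le e(\beta)\le\beta\gamma c_N+e_0([1:N])$. A formula valid for all $\beta>0$ would therefore also solve the open synchronous problem.

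\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Proof of Lemma \ref{lem:sep}}\label{app:sep}

Assume that $c(T)<\infty$, and fix $\delta>0$. Take a schedule $\pi$ for $T$ and feasible matrices $K_l$ with $\sum_l\tr K_l\le(1+\delta)c(T)$. Write $K_l=\sum_{i=1}^{N+1}v_{li}v_{li}^{\sf T}$, where each $v_{li}$ is supported on $S,\pi_1,\dots,\pi_{l-1}$.

\emph{Waking up.} Put $s=(1+\delta)\gamma\beta B$. Phase $l$ has $N+1$ steps. In step $i$, the source and the relays that are already awake send their coordinates of $\sqrt s\,v_{li}$. After phase $l$, node $\pi_l$ projects its observations on the direction of the vector $(a_{\pi_l}^{\sf T}v_{l'i})_{l'\le l,\,i}$. This vector has norm $\mu\ge1$, by (\ref{eq:sdp}). The node wakes up if the projection exceeds $\sqrt{\gamma\beta B}$.

Under pure noise, this happens with probability at most $e^{-\gamma\beta B/2}=2^{-\beta B}$. If all earlier nodes are awake, the projection is $\N(\mu\sqrt s,1)$. So all the nodes of $\pi$ wake up, except with probability $e^{-\Omega(B)}$. The energy spent is at most $(1+\delta)s\,c(T)$.

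\emph{Communicating.} There are synchronous codes on $T$ with length $O(B)$, vanishing error probability and energy-per-bit at most $e_0(T)+\delta$. To see this, fix one synchronous code with $b$ bits, error probability $\epsilon$ and expected energy $E$. It induces a discrete memoryless channel from its message to its decoder's output. A uniform input gives at least $(1-\epsilon)b-1$ bits of mutual information at average cost $E$. An outer code for this channel has linear length and energy-per-bit arbitrarily close to $E/((1-\epsilon)b-1)$.

Apply Lemma \ref{lem:cap} to these codes, and run them after the pulses. A receiver that has not woken up does not react. A failure to wake up adds only $O(B^3)e^{-\Omega(B)}$ to the expected energy. We obtain wake-up codes with energy-per-bit $(1+\delta)^2\beta\gamma c(T)+e_0(T)+\delta$. Lemma \ref{lem:slots} and $\delta\to0$ show that $\beta\gamma c(T)+e_0(T)$ is achievable.

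\emph{Decode-and-forward.} Take a reliable code for the unit-gain AWGN channel whose codewords $x(m)$ have energy at most $(1+\delta)\gamma B$. In the wake-up procedure, replace the scalar $\sqrt s$ by the codeword $x(m)$. The same linear combination now gives node $\pi_l$ the vector $\mu x(m)+Z$, with $\mu\ge1$. The node decodes and uses the decoded codeword in the later phases. The total energy is at most $(1+\delta)^2\gamma B\,c(T)$, whether or not errors occur. Hence $e_0(T)\le\gamma c(T)$. \qed

\section{Proof of Lemma \ref{lem:resample}}\label{app:resample}

Put $\psi(z)=\Pr(\sqrt{1-\delta}\,z+\sqrt\delta\,Z^{(1)}\in\Gamma)>0$ and $f=\sqrt{\ln(1/\psi)}$. Replacing $z$ by $z'$ amounts to shifting $Z^{(1)}$ by a vector of squared norm $(1-\delta)\|z-z'\|^2/\delta$. By (\ref{eq:drift}), $f$ is therefore $\kappa$-Lipschitz, where $\kappa^2=(1-\delta)/(2\delta)$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}f(Z)\le\kappa^2$.

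Since $\Ex\psi(Z)\ge q$ and $\psi\le1$, we have $\psi(Z)\ge q/2$ with probability at least $q/2$. Chebyshev's inequality then gives
\[
\Ex f(Z)\le b:=\sqrt{\ln(2/q)}+\kappa\sqrt{2/q}.
\]
Applying Chebyshev's inequality again, we find for every $y>0$ that all $R$ candidates miss $\Gamma$ with probability
\[
\Ex\big[(1-\psi(Z))^R\big]\le\frac{\kappa^2}{y^2}+\exp\big(-Re^{-(b+y)^2}\big).
\]
Let $\eta_R$ be the infimum of the right side over $y$. It depends only on $q$, $\delta$ and $R$, and it tends to zero as $R\to\infty$. \qed

\end{document}
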